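\documentclass[10pt]{article}

\usepackage{geometry, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Split $F$-regular local domains and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a countable Frobenius split local ring of characteristic $p$. We attach to $A$ an explicit Noetherian local domain $R$ of rational functions over $\F_p$. It is split $F$-regular, it has a Nagata extension of $A$ as a hypersurface section, and it is factorial when $A$ is a domain. This gives noncatenary split $F$-regular UFDs of every dimension $d\geq 4$; Loepp and Simpson had asked whether even a weakly $F$-regular UFD can be noncatenary. We then determine the completions of all split $F$-regular local domains. A complete local ring $(T,\n,k)$ occurs if and only if either it is split $F$-regular, or $[k:k^p]=\infty$ and some $p^{-e}$-linear map of $T$ sends an element of $\n$ to $1$. Finally, we construct two excellent regular local rings of dimension two. The first is Frobenius split but not split $F$-regular, and the second has nonzero $p^{-1}$-linear maps but no Frobenius splitting.
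\end{abstract}
\medskip
\noindent{\small \textbf{Keywords}: Frobenius splitting, $F$-regular ring, Noncatenary ring, Unique factorization domain, Completion, Excellent ring.}

\section{Introduction}

Let $R$ be a Noetherian domain of prime characteristic $p$. An additive map $\theta:R\to R$ is $p^{-e}$-linear, where $e\geq1$, if $\theta(a^{p^e}b)=a\theta(b)$ for all $a,b\in R$. One says that $R$ is
\begin{itemize}
\item[i)] \emph{$F$-solid} if it has a nonzero $p^{-1}$-linear map;
\item[ii)] \emph{Frobenius split} if it has a $p^{-1}$-linear map with $\theta(1)=1$;
\item[iii)] \emph{split $F$-regular} if for each $c\neq0$ there are $e\geq 1$ and a $p^{-e}$-linear map with $\theta(c)=1$.
\end{itemize}
If $R$ is $F$-finite, that is, finite over $R^p$, then iii) is the strong $F$-regularity of Hochster and Huneke, and it forces $R$ to be Cohen--Macaulay, hence catenary (see \cite{HH}). In general, iii) is the most restrictive of the usual variants of $F$-regularity (see \cite[\S 6]{DS1} and \cite[\S 2.4]{DM2}). In particular, it implies that $R$ and all its localizations are weakly $F$-regular, which means that their ideals are tightly closed.

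Much less is known without $F$-finiteness. Ogoma found a noncatenary normal local domain (\cite{Og}, see also \cite{H1}), and Heitmann found a noncatenary local UFD \cite{H2}. Loepp and Simpson \cite{LS} gave sufficient conditions for a complete local ring to be the completion of a weakly $F$-regular domain. They deduced that there are a noncatenary weakly $F$-regular local domain and a weakly $F$-regular local UFD which is not Cohen--Macaulay. They asked for an explicit noncatenary weakly $F$-regular local ring, and whether such a ring can be a UFD (\cite[\S5]{LS}, first part of Question 1 and Question 2).

Conditions i)--iii) are more rigid than conditions on tight closure. Every regular ring is weakly $F$-regular, but Datta and Murayama showed that an excellent regular local ring may fail even to be $F$-solid \cite{DM1}. For a DVR, they proved that i), ii) and iii) are equivalent and imply excellence. They also constructed Frobenius split domains which are not excellent, but whose local rings are all excellent \cite{DM2}. These results leave two problems. Do the pathologies of weakly $F$-regular rings persist under split $F$-regularity? And are i), ii) and iii) equivalent for all excellent regular local rings? (See \cite[\S 8]{DM2} for open questions in this direction.) We solve both problems, together with the two of Loepp and Simpson, for every $p$. All our rings consist of the rational functions whose value at a suitable transcendental point lies in a given local ring.

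In the second section the point is given by a formula. From a countable Frobenius split local ring we obtain a split $F$-regular local domain of dimension one more (Theorem \ref{split}). This yields explicit noncatenary split $F$-regular local domains of dimension $3$, and factorial ones of every dimension $d\geq4$; both bounds are optimal (Theorem \ref{noncatenary}). In the third section we characterize the completions of split $F$-regular local domains, with no hypothesis on the cardinality or on the residue field (Theorem \ref{completions}). In the fourth section we show that i), ii) and iii) are pairwise distinct for excellent regular local rings of dimension two (Theorem \ref{excellent}).

\section{Main result}

All rings are commutative of characteristic $p$, and $q=p^e$ with $e\geq1$. Local rings are Noetherian; an arbitrary ring with one maximal ideal is called quasi-local. The definition of a $p^{-e}$-linear map makes sense for maps from a ring $B$ to a $B$-algebra, and we write $\C_e(B)$ for the set of such maps $B\to B$. A map $\theta\in\C_e(B)$ extends to localizations by $\theta(b/s)=\theta(bs^{q-1})/s$. It is continuous for the adic topology of any finitely generated ideal, so it extends to completions. If $\theta(c)=1$, then $b\mapsto\theta(cb^{q/p})$ is a Frobenius splitting. By iteration, a Frobenius split ring has a map $\sigma\in\C_e$ with $\sigma(1)=1$ for every $e$.

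A \emph{$q$-monomial} in a family is a finite product of its members with all exponents smaller than $q$. A family in a field $\kappa$ is \emph{$p$-independent} if its $p$-monomials are linearly independent over $\kappa^p$; its $q$-monomials are then linearly independent over $\kappa^q$. We use the following known facts.
\begin{itemize}
\item[(F1)] Let $k_0\subseteq\kappa$ be fields and $\beta$ a $p$-basis of $k_0$. If $\beta\cup\alpha$ is $p$-independent in $\kappa$, then $\kappa/k_0$ is separable and $\alpha$ is algebraically independent over $k_0$ (\cite[\S 26]{Mat}).
\item[(F2)] If the residue field of a complete local ring $T$ is separable over a subfield $k_0\subseteq T$, then $k_0$ lies in a coefficient field of $T$ (\cite[Theorem 28.3]{Mat}).
\item[(F3)] A direct limit of local rings $(A_i,\m_i)$ along flat local maps with $\m_iA_j=\m_j$ is Noetherian (\cite[$0_{\rm III}$, 10.3.1.3]{EGA}).
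\item[(F4)] Let $(T,\n)$ be a complete local ring and $(R,\n\cap R)$ a quasi-local subring. If $R\to T/\n^2$ is onto and $IT\cap R=I$ for all finitely generated ideals $I$ of $R$, then $R$ is Noetherian and $\widehat R=T$ (\cite[Proposition 1]{H3}).
\end{itemize}

\begin{Def}\label{Ralpha}
Let $(T,\n)$ be a local ring, $k_0\subseteq T$ a subfield and $\alpha=(\alpha_i)$ a family in $T$. Suppose that $f(\alpha)$ is a nonzerodivisor for each nonzero $f\in k_0[X]$, where $X=(X_i)$. We set
$$R_\alpha=\{\varphi\in k_0(X)\mid\varphi(\alpha)\in T\},$$
and we identify $R_\alpha$ with $L\cap T$, where $L=k_0(\alpha)$ is a subfield of the total quotient ring of $T$.
\end{Def}

In one variable, pulling back a valuation ring along an evaluation in this way gives the valuation domains described in \cite[Proposition 2.2]{Per}. For the history of the intersections $L\cap T$ we refer to \cite{HRW}.

\begin{Lem}\label{basic}
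The ring $R=R_\alpha$ is a quasi-local domain with maximal ideal $\n\cap R$ and quotient field $L$, and $aT\cap R=aR$ for all $a\in R$. Let $\beta$ be a $p$-basis of $k_0$. If $\theta\in\C_e(T)$ sends all the $q$-monomials in $\beta\cup\alpha$ into $R$, then $\theta(R)\subseteq R$.
\end{Lem}
\begin{proof}
The first assertions hold because $L$ is a field and $k_0[\alpha]\subseteq R$. The $q$-monomials span $k_0[\alpha]$ over its subring of $q$-th powers, so $\theta(k_0[\alpha])\subseteq R$. If $r=f/g\in R$ with $f,g\in k_0[\alpha]$, then $g\theta(r)=\theta(fg^{q-1})\in L$. Hence $\theta(r)\in L\cap T$.
\end{proof}

Every nonzero element of $R_\alpha$ divides a nonzero element of $k_0[\alpha]$. So, once $R_\alpha$ is known to be Noetherian, it is split $F$-regular provided that each nonzero $c\in k_0[\alpha]$ is sent to a unit by a map in some $\C_e(R_\alpha)$.

For the rest of the section, $(A,\m)$ is a countable local ring. We fix a nonempty countable family $(x_i)_{i\in I}$ in $A$ such that every element of $A$ has the form $a/b$ with $a,b\in\F_p[x_i\mid i\in I]$ and $b\notin\m$. For instance, we may take all the elements of $A$. Let $t$ and $u=(u_{ij})_{i\in I,\,j\geq1}$ be indeterminates, put $u_{i0}=x_i$, and set
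\begin{equation}\label{point}
T=A[t,u]_{(\m,t)},\qquad \alpha_{ij}=u_{ij}+t\,u_{i,j+1}\quad(i\in I,\ j\geq0).
\end{equation}
By (F3) and flatness, $T$ is a local ring of dimension $\dim A+1$. The quotient $T/tT$ is the Nagata extension $A(u)=A[u]_{\m[u]}$. The ring we are interested in is
$$R(A)=\F_p(t,\alpha_{ij}\mid i\in I,\ j\geq 0)\cap T.$$

To see that Definition \ref{Ralpha} applies, list the pairs $(i,j)$ in a sequence in which $(i,j)$ always precedes $(i,j+1)$. If $(i,j)$ is the $n$-th pair, write $\alpha_n=\alpha_{ij}$ and $v_n=u_{i,j+1}$. Set
$$B_n=A[t,v_1,\ldots,v_n],\qquad S_n=\F_p[t,\alpha_1,\ldots,\alpha_n],\qquad S=\bigcup_n S_n.$$
Since $\alpha_n\in tv_n+B_{n-1}$, the ring $B_n[1/t]$ is a polynomial ring over $A[t,1/t]$ in $\alpha_1,\ldots,\alpha_n$. Thus $S$ is a polynomial ring over $\F_p$ and
\begin{equation}\label{tensor}
B_n[1/t]=A\otimes_{\F_p}S_n[1/t].
\end{equation}
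It follows that $T[1/t]$ is a localization of $A\otimes_{\F_p}S$, so it is flat over $S$. In particular, the nonzero elements of $S$ are nonzerodivisors of $T$.

\begin{Prop}\label{Noetherian}
The ring $R=R(A)$ is a Noetherian local domain of dimension $\dim A+1$, with $R/tR\cong A(u)$ and $\widehat R=\widehat T$. If $A$ is a domain, then $R$ is a UFD.
\end{Prop}
\begin{proof}
An element of $A(u)$ can be written as $f(x,u)/h(x,u)$, where $f,h$ are polynomials over $\F_p$ and $h(x,u)\notin\m[u]$. Since $\alpha_{ij}\equiv u_{ij}\pmod t$, the element $h(\alpha)$ is a unit of $T$, and $f(\alpha)/h(\alpha)\in R$ lifts the given element. Hence $T=R+tT$. By iteration and Lemma \ref{basic},
\begin{equation}\label{dense}
T=R+t^NT\quad\textnormal{and}\quad R/t^NR\cong T/t^NT\qquad\textnormal{for all }N\geq1.
\end{equation}

Let $f/g\in R[1/t]=L\cap T[1/t]$, with $f,g$ coprime in the UFD $S$. Multiplication by $f$ is injective on $S/gS$, so by flatness it is injective on $T[1/t]/gT[1/t]$. On the latter module it is also zero, so $g$ is a unit of $T[1/t]$. Therefore $R[1/t]$ is the localization of $S$ at the elements which become units in $T[1/t]$. In particular, $R[1/t]$ is a UFD, and $T[1/t]$ is flat over $R[1/t]$, hence over $R$. By (\ref{dense}), we have an exact sequence of $R$-modules
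$$0\longrightarrow R\longrightarrow R[1/t]\oplus T\longrightarrow T[1/t]\longrightarrow0.$$
Its outer terms are flat, so $T$ is flat over $R$. As $R\to T$ is local, it is faithfully flat, and so $R$ is Noetherian. Now (\ref{dense}) gives $\widehat R=\widehat T$, and with it the dimension.

If $A$ is a domain, then $t$ is a prime element of $R$. Since $R[1/t]$ is a UFD, so is $R$, by Nagata's criterion (\cite[Theorem 20.2]{Mat}).
\end{proof}

There is no reason for a $p^{-e}$-linear map of $T$ to preserve $R$. The next lemma lets us correct a map on finitely many monomials at a time.

\begin{Lem}\label{correction}
Suppose that $A$ is Frobenius split. Let $n\geq1$, let $\theta':B_n\to T$ be $p^{-e}$-linear, and let $M$ be a set of $q$-monomials in $t,\alpha_1,\ldots,\alpha_n$. Then there is a $p^{-e}$-linear map $\theta:B_n\to T$ with $\theta(M)\subseteq R(A)$ and $(\theta-\theta')(B_n)\subseteq tT$. If every member of $M$ involves $\alpha_n$, we may also require that $\theta=\theta'$ on $B_{n-1}$.
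\end{Lem}
\begin{proof}
Fix $\sigma\in\C_e(A)$ with $\sigma(1)=1$. The $q$-monomials in $t,\alpha_1,\ldots,\alpha_n$ form a finite basis of $S_n$ over $S_n^q$. Let $\pi_\mu\in\C_e(S_n)$ take the value $1$ at the monomial $\mu$ and $0$ at the others. By (\ref{tensor}) we obtain maps
$$\delta_\mu=\sigma\otimes\pi_\mu\in\C_e(B_n[1/t]),$$
which preserve $A\otimes S_n\subseteq B_n$. If $\mu$ involves $\alpha_n$, then $\delta_\mu$ vanishes on $A\otimes S_{n-1}[1/t]\supseteq B_{n-1}$.

Choose $N$ such that $t^{qN}\nu\in A\otimes S_n$ for each of the finitely many $q$-monomials $\nu$ in $t,v_1,\ldots,v_n$. The additive group $B_n$ is generated by the elements $b^qa\nu$ with $b\in B_n$ and $a\in A$, and
$$t^N\delta_\mu(b^qa\nu)=b\,\delta_\mu(at^{qN}\nu)\in B_n.$$
So $t^N\delta_\mu(B_n)\subseteq B_n$. By (\ref{dense}) there are $s_\mu\in T$ with $\theta'(\mu)+s_\mu t^{N+1}\in R(A)$. The map $\theta=\theta'+\sum_{\mu\in M}s_\mu t^{N+1}\delta_\mu$ has the required properties.
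\end{proof}

\begin{Thm}\label{split}
Let $A$ be a countable Frobenius split local ring. Then $R(A)$ is split $F$-regular.
\end{Thm}
\begin{proof}
Write $R=R(A)$ and let $c\in S_n$ be nonzero, with $n\geq1$. By (\ref{tensor}), the image of $c$ in $B_n[1/t]/\m B_n[1/t]=(A/\m)\otimes S_n[1/t]$ is nonzero. Hence, as a polynomial over $A$ in $t,v_1,\ldots,v_n$, the element $c$ has a monomial $\nu$ whose coefficient $a$ is a unit. Take $q$ larger than all the exponents of this polynomial. Let $\sigma\in\C_e(A)$ satisfy $\sigma(1)=1$, and let $\pi\in\C_e(\F_p[t,v_1,\ldots,v_n])$ take the value $1$ at $\nu$ and $0$ at the other $q$-monomials. Then $\theta'=\sigma(a^{-1}\,\cdot\,)\otimes\pi\in\C_e(B_n)$ sends $c$ to $1$. Applying Lemma \ref{correction} to the set of all $q$-monomials, we get a $p^{-e}$-linear map $\theta_n:B_n\to T$ with $\theta_n(S_n)\subseteq R$ and $\theta_n(c)\in1+tT$.

Let $m\geq n$ and suppose that $\theta_m:B_m\to T$ has been defined, with $\theta_m(S_m)\subseteq R$. Extend it to $B_{m+1}=B_m[v_{m+1}]$ by
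$$\sum_j b_jv_{m+1}^j\longmapsto\sum_j\theta_m(b_{qj})v_{m+1}^j,$$
and apply Lemma \ref{correction} to the $q$-monomials which involve $\alpha_{m+1}$. The resulting map $\theta_{m+1}$ extends $\theta_m$ and sends $S_{m+1}$ into $R$.

The union of the $\theta_m$ is a $p^{-e}$-linear map $A[t,u]\to T$, which extends by localization to $\theta\in\C_e(T)$. Since $\theta(S)\subseteq R$, Lemma \ref{basic} gives $\theta(R)\subseteq R$. Finally, $\theta(c)$ is a unit of $T$, hence of $R$.
\end{proof}

As $R(A)$ is again a countable Frobenius split local ring, the construction can be repeated.

\begin{Thm}\label{noncatenary}
Set
$$A_2=\bigl(\F_p[x,y,z]/(xy,xz)\bigr)_{(x,y,z)},\qquad A_{d+1}=R(A_d)\quad(d\geq2).$$
For each $d\geq3$, the ring $A_d$ is a split $F$-regular local domain of dimension $d$ which is not catenary. In particular, it is weakly $F$-regular, and it is neither Cohen--Macaulay nor excellent. For $d\geq4$ it is a UFD.
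\end{Thm}
\begin{proof}
Consider the $\F_p$-linear map of $\F_p[x,y,z]$ which sends a monomial to its $p$-th root if it has one, and to $0$ otherwise. It is a Frobenius splitting and it preserves $(xy,xz)$, so $A_2$ is Frobenius split. By Proposition \ref{Noetherian} and Theorem \ref{split}, it remains to show that $A_d$ is not catenary for $d\geq 3$.

Suppose that $A$ has a saturated chain of primes $\p_0\subset\cdots\subset\p_\ell=\m$ with $\p_0$ minimal. The ideals $\p_iA(u)$ are prime. By the dimension formula for flat local maps, $\p_0A(u)$ is minimal and $\p_{i+1}A(u)/\p_iA(u)$ has height one. The preimage of $\p_0A(u)$ in $R(A)$ is minimal over $t$, so it has height one. Thus $R(A)$ has a saturated chain of length $\ell+1$ from $(0)$ to its maximal ideal. Starting from the chain $(y,z)\subset(x,y,z)$ of $A_2$, we find such a chain of length $d-1$ in the $d$-dimensional domain $A_d$.
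\end{proof}

These dimensions cannot be lowered. Local domains of dimension at most $2$ are catenary. So are local UFDs $R$ of dimension $3$, because their height one primes $\p$ are principal and hence satisfy $\dim R/\p=2$.

\begin{Rem}
In $\widehat T$ we have $x_i=\alpha_{i0}-\alpha_{i1}t+\alpha_{i2}t^2-\cdots$. Translating the variables by series with independent coefficients is a device of Rotthaus \cite{Ro}, Ogoma \cite{Og} and Heitmann \cite{H1}. Deducing the Noetherian property from flatness after inverting $t$ is the principle of the Noetherian Flatness Theorem of Heinzer, Rotthaus and Wiegand \cite{HRW}. The advantage of the coordinates (\ref{point}) is the decomposition (\ref{tensor}), which supplies the maps $\delta_\mu$ as well as the flatness. The second part of \cite[Question 1]{LS} concerns the particular ring of \cite{Og,H1}, which we do not consider here.
\end{Rem}

\section{The completions of split $F$-regular local domains}

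The rings of the previous section have residue fields of infinite $p$-degree. We first show that this cannot be avoided, and then we determine which completions are possible.

\begin{Lem}\label{separation}
Let $D$ be a domain with quotient field $\kappa$ and let $\theta\in\C_e(D)$ be nonzero. Elements $b_1,\ldots,b_n\in D$ are linearly independent over $\kappa^q$ if and only if $\det(\theta(c_ib_j))\neq0$ for some $c_1,\ldots,c_n\in D$.
\end{Lem}
\begin{proof}
All the determinants vanish if and only if the vectors $(\theta(cb_j))_j$, $c\in D$, lie in a hyperplane of $\kappa^n$. This means that there are $a_j\in D$, not all zero, such that $b=\sum a_j^qb_j$ satisfies $\theta(bD)=0$. In that case $b\theta(D)=\theta(b^qD)=0$, so the last condition is equivalent to $b=0$.
\end{proof}

When the quotient field, rather than the residue field, is assumed to be $F$-finite, the next statement is due to Datta and Smith \cite{DS2}.

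\begin{Prop}\label{Ffinite}
An $F$-solid local domain $R$ whose residue field $k$ satisfies $[k:k^p]<\infty$ is $F$-finite.
\end{Prop}
\begin{proof}
Let $K$ be the quotient field of $R$ and let $\theta\in\C_1(R)$ be nonzero. By Cohen's structure theorem, $\widehat R$ is generated as a module over $\widehat R^{\,p}$ by finitely many elements $y_1,\ldots,y_r$. Given $b_j,c_i\in R$, write $b_j=\sum_la_{lj}^py_l$. Then $\theta(c_ib_j)=\sum_l\theta(c_iy_l)a_{lj}$ in $\widehat R$, so every determinant $\det(\theta(c_ib_j))$ of size $r+1$ vanishes. By Lemma \ref{separation}, $n=[K:K^p]\leq r$. Now choose a basis $b_1,\ldots,b_n\in R$ of $K$ over $K^p$, and $c_1,\ldots,c_n$ as in that lemma. The map $b\mapsto(\theta(c_ib)^p)_i$ is an injective $R^p$-linear map from $R$ to $(R^p)^n$. Hence $R$ is finite over $R^p$.
\end{proof}

Let now $(T,\n,k)$ be a complete local ring satisfying
\begin{equation}\label{star}
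[k:k^p]=\infty,\quad\textnormal{and}\quad\theta(c)=1\textnormal{ for some }c\in\n,\ e\geq1,\ \theta\in\C_e(T).
\end{equation}
We fix such an element $c$. The ring $T$ is Frobenius split, and we consider its splitting prime in the sense of Aberbach and Enescu \cite{AE}:
$$P=\{b\in T\mid\theta(b)\in\n\textnormal{ for all }e\geq1\textnormal{ and }\theta\in\C_e(T)\}.$$
This is an ideal which does not contain $c$, and it is stable under every $\C_e(T)$, as one sees by composing maps. If $a\notin P$, then $\theta(a)=1$ for some $\theta$, so $\theta(ab^q)=b$ for all $b\in T$. It follows that $a$ is a nonzerodivisor, and that $ab\in P$ implies $b\in P$. So $P$ is a nonmaximal prime. We put $D=T/P$ and let $\kappa$ be its quotient field. We call a family in $T$ \emph{independent} if its image in $\kappa$ is $p$-independent.

\begin{Lem}\label{supply}
Let $\alpha$ be a countable independent family in $T$.
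\begin{itemize}
\item[i)] For $z\in T$ and $d\in T\setminus P$, the coset $z+dT$ contains an element which can be added to $\alpha$ so that the family stays independent.
\item[ii)] If $\mu_0,\ldots,\mu_n$ are distinct $q$-monomials in $\alpha$, there is $\delta\in\C_e(T)$ with $\delta(\mu_0)\notin P$ and $\delta(\mu_1)=\cdots=\delta(\mu_n)=0$.
\end{itemize}
\end{Lem}
\begin{proof}
i) We claim that $[\kappa:\kappa^p]$ is uncountable. The domain $D$ is finite over a subring $B=k[[t_1,\ldots,t_r]]$ with $r\geq1$, so it suffices to prove the claim for the quotient field of $B$. Choose $w_0,w_1,\ldots\in k$ linearly independent over $k^p$, and for $s\in t_1B$ put $\omega_s=\sum_{j\geq0}w_js^{pj}$. Take $\rho_j\in\C_1(k)$ with $\rho_j(w_j)=1$ and $\rho_j(w_i)=0$ for $i\neq j$, and extend it to $B$ by $\rho_j(\sum a_\gamma t^\gamma)=\sum\rho_j(a_{p\gamma})t^\gamma$. Then $\rho_j(\omega_s)=s^j$. A relation $\sum_lb_l^p\omega_{s_l}=0$, with $b_l\in B$ and distinct $s_l$, gives $\sum_lb_ls_l^j=0$ for all $j$. By the Vandermonde determinant, all the $b_l$ vanish. This proves the claim.

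The field $\kappa^p(\alpha,z,d)$ has countable degree over $\kappa^p$, so it misses the image of some $s\in T$. Then the image of $z+ds$ is not in $\kappa^p(\alpha)$, as required.

ii) Let $\sigma\in\C_e(T)$ satisfy $\sigma(1)=1$. It induces a nonzero map on $D$, so Lemma \ref{separation} gives $c_0,\ldots,c_n\in T$ with $\det(\sigma(c_i\mu_j))\notin P$. Take $\delta=\sum_ia_i\sigma(c_i\,\cdot\,)$, where the $a_i\in T$ are the cofactors of the column $j=0$.
\end{proof}

\begin{Prop}\label{countable}
If $T$ satisfies (\ref{star}) and $k$ is countable, then $T$ is the completion of a split $F$-regular local domain which contains a coefficient field of $T$.
\end{Prop}
\begin{proof}
By Lemma \ref{supply} i) with $d=c$, we can lift a $p$-basis of $k$, one element at a time, to an independent family $\beta$. By (F1) and (F2), $\beta$ lies in a coefficient field $k_0$, of which it is a $p$-basis. We construct a family $\alpha$ in stages $N=0,1,2,\ldots$. At each stage we add finitely many elements by means of Lemma \ref{supply} i), so that $\beta\cup\alpha$ stays independent. By (F1), nonzero polynomials over $k_0$ take values outside $P$ at $\alpha$, so Definition \ref{Ralpha} applies.

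At stage $0$ we take generators $y_1,\ldots,y_r$ of $\n$ and add one element of each coset $y_i+c^2T$. Whenever a nonzero element $f\in k_0[\alpha]$ first appears, we attach to it an exponent $e(f)$, a map $\theta_f\in\C_{e(f)}(T)$ with $\theta_f(f)=1$, and a set of monomials $M_f$, initially empty. At each stage $N\geq1$ we carry out one task of one of the following two kinds.
\begin{itemize}
\item[(a)] We are given $a_1,\ldots,a_m,b\in k_0[\alpha]$ with $a_m\neq0$ and $b\in(a_1,\ldots,a_m)T$. Write $b=\sum a_iz_i$ with $z_i\in T$. For each $i<m$, add to $\alpha$ an element $z_i'\in z_i+a_mT$. Then $b-\sum_{i<m}a_iz_i'\in a_mT$.
\item[(b)] We are given a nonzero $f\in k_0[\alpha]$ and a $p^{e(f)}$-monomial $\mu\notin M_f$ in $\beta\cup\alpha$. The set $M_f$ is finite, so Lemma \ref{supply} ii) gives $\delta\in\C_{e(f)}(T)$ which vanishes on $M_f$ and has $\delta(\mu)\notin P$. Add to $\alpha$ an element $\theta_f(\mu)+sc^N\delta(\mu)$, with $s\in T$. Then replace $\theta_f$ by $\theta_f+sc^N\delta$ and put $\mu$ into $M_f$.
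\end{itemize}
Each stage creates only countably many new tasks, so they can be scheduled in such a way that each one is eventually carried out. Let $\alpha$ be the final family and $R=R_\alpha$.

Since $R\supseteq k_0$, stage $0$ shows that $R\to T/\n^2$ is onto. Let $I=(a_1,\ldots,a_m)$ be an ideal of $R$ with $a_m\neq0$, and let $b\in IT\cap R$. In proving that $b\in I$, we may multiply by a common denominator and assume that $a_1,\ldots,a_m,b\in k_0[\alpha]$. By (a) and Lemma \ref{basic}, $b-\sum_{i<m}a_iz_i'\in a_mT\cap R=a_mR$, so $b\in I$. By (F4), $R$ is Noetherian with completion $T$.

Let $f\in k_0[\alpha]$ be nonzero. The change made to $\theta_f$ at stage $N$ has values in $\n^N$. Hence the successive maps $\theta_f$ converge pointwise to some $\theta\in\C_{e(f)}(T)$ with $\theta(f)\in1+\n$. When a monomial $\mu$ enters $M_f$, the value $\theta_f(\mu)$ is a member of $\alpha$, and it is never changed afterwards. Every $p^{e(f)}$-monomial in $\beta\cup\alpha$ eventually enters $M_f$, so $\theta(R)\subseteq R$ by Lemma \ref{basic}. Thus $R$ is split $F$-regular.
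\end{proof}

The countability of $k$ will be removed by the following lemma.

\begin{Lem}\label{ascent}
Let $(R_1,\m_1)$ be a split $F$-regular local domain with a coefficient field $k_0$, and let $k'/k_0$ be a separable field extension. Then the localization $R$ of $R_1\otimes_{k_0}k'$ at the maximal ideal $\m_1\otimes k'$ is a split $F$-regular local domain.
\end{Lem}
\begin{proof}
The ring $R$ is Noetherian by (F3), applied to the finitely generated subextensions of $k'/k_0$. Let $f\in R_1\otimes k'$ be nonzero, say $f\in W\otimes k'$ with $W\subseteq R_1$ a finite-dimensional $k_0$-subspace. The ideals
$$I_e=\{r\in R_1\mid\theta(r)\in\m_1\textnormal{ for all }\theta\in\C_e(R_1)\}$$
decrease with $e$, since $R_1$ is Frobenius split, and their intersection is zero. Fix $e$ with $I_e\cap W=0$.

Let $\Lambda$ be a basis of $k'$ over $k_0$ and $M$ a basis of $k'$ over $k_0k'^q$. By separability, $k_0$ and $k'^q$ are linearly disjoint over $k_0^q$. So the products $\lambda^q\mu$, with $\lambda\in\Lambda$ and $\mu\in M$, form a basis of $k'$ over $k_0$. Write $f=\sum f_{\lambda\mu}\otimes\lambda^q\mu$ with $f_{\lambda\mu}\in W$. Choose a nonzero coefficient $f_{\lambda_0\mu_0}$ and $\theta\in\C_e(R_1)$ which sends it to a unit, and define
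$$\Theta\Bigl(\sum_{\lambda,\mu}r_{\lambda\mu}\otimes\lambda^q\mu\Bigr)=\sum_\lambda\theta(r_{\lambda\mu_0})\otimes\lambda.$$
Expanding $a\in k'$ in the basis $\Lambda$, we see that $\Theta(r\otimes a^q\mu)$ equals $\theta(r)\otimes a$ if $\mu=\mu_0$, and $0$ otherwise. Hence $\Theta$ is $p^{-e}$-linear. The image of $\Theta(f)$ in $k'$ is nonzero, so $\Theta(f)$ is a unit of $R$. Thus every nonzero element of $R$ is sent to $1$ by a map in some $\C_e(R)$. As observed above, such an element is a nonzerodivisor, so $R$ is also a domain.
\end{proof}

\begin{Thm}\label{completions}
A complete local ring $(T,\n,k)$ of characteristic $p$ is the completion of a split $F$-regular local domain if and only if at least one of the following conditions holds:
\begin{itemize}
\item[i)] $T$ is a split $F$-regular domain;
\item[ii)] $[k:k^p]=\infty$, and $\theta(c)=1$ for some $c\in\n$, $e\geq1$ and $\theta\in\C_e(T)$.
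\end{itemize}
\end{Thm}
\begin{proof}
Let $T=\widehat R$ with $R$ split $F$-regular; we may assume that $R$ is not a field. If $[k:k^p]=\infty$, take a nonzero nonunit $c\in R$ and extend to $T$ a map which sends $c$ to $1$. This gives ii). If $[k:k^p]<\infty$, then $R$ is $F$-finite by Proposition \ref{Ffinite}, and $T$ is $F$-finite and Frobenius split, hence reduced. A reduced $F$-finite local ring is a strongly $F$-regular domain if and only if its $F$-signature is positive \cite{AL}. The $F$-signature does not change under completion, so i) holds.

Conversely, in case i) we take $R=T$. Assume ii), and write $T=k[[Y]]/(f_1,\ldots,f_m)$, where $Y$ is a finite set of variables. Fix a $p$-basis $\Gamma$ of $k$. Each $a\in k$ has a unique expansion $a=\sum a_\mu^p\mu$ in the $p$-monomials of $\Gamma$. By a countable iteration we find a countable subfield $k_1\subseteq k$ with the following properties. It contains infinitely many elements of $\Gamma$, the coefficients of the $f_i$, and those of a series representing $c$. Moreover, for each $a\in k_1$ it contains the $a_\mu$ and the elements of $\Gamma$ which occur in the expansion of $a$. Then $\Gamma\cap k_1$ is an infinite $p$-basis of $k_1$, and $k/k_1$ is separable by (F1).

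Let $T_1=k_1[[Y]]/(f_1,\ldots,f_m)$. The map $T_1\to T$ is faithfully flat, the maximal ideal of $T_1$ generates $\n$, and $c\in T_1$. A $k_1$-linear retraction $k\to k_1$, applied to coefficients, induces a $T_1$-linear retraction $\rho:T\to T_1$. The restriction of $\rho\theta$ to $T_1$ lies in $\C_e(T_1)$ and sends $c$ to $1$. By Proposition \ref{countable}, $T_1$ is the completion of a split $F$-regular local domain $(R_1,\m_1)$ containing a coefficient field $k_0$ of $T_1$.

By (F2), $k_0$ lies in a coefficient field $k'$ of $T$, which is separable over $k_0$. Let $R$ be the split $F$-regular local domain given by Lemma \ref{ascent}, and consider the natural local map $R\to T$. Both rings are flat over $R_1$, their maximal ideals are generated by $\m_1$, and the map is bijective modulo $\m_1$. Hence it is bijective modulo every power of $\m_1$, and $\widehat R=T$.
\end{proof}

\begin{Rem}
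Condition ii) holds for $T=A[[t]]$ whenever $A$ is a complete Frobenius split local ring whose residue field has infinite $p$-degree. Indeed, if $\sigma$ is a splitting of $A$, then $\sum a_jt^j\mapsto\sum\sigma(a_{pj+1})t^j$ sends $t$ to $1$. Thus $k[[x,y,z,t]]/(xy,xz)$ is the completion of a split $F$-regular local domain exactly when $[k:k^p]=\infty$.

The approach to $F$-regularity through a prescribed completion and its splitting prime goes back to Loepp and Simpson \cite{LS}, who treat weak $F$-regularity. The tasks of kind (a) are the familiar step of the constructions of Lech \cite{Le} and Heitmann \cite{H2,H3}. The additional ingredient is given by the tasks of kind (b), which make the splittings take their values in the subring.
\end{Rem}

\section{Two excellent regular local rings}

In this section we use the rings $R_\alpha$ to keep one $p^{-1}$-linear map while excluding many others. All the maps of our rings will preserve a singular formal curve, which lies in the generic formal fibre. We treat two cases at the same time. Each consists of a ring $D_0$, a map $\overline\tau\in\C_1(D_0)$ and a constant $\varepsilon$:
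\begin{itemize}
\item[(I)] $D_0=\F_p+t\,\F_{p^2}[[t]]$, \quad $\overline\tau(\sum a_jt^j)=\sum a_{pj}^{1/p}t^j$, \quad $\varepsilon=1$;
\item[(II)] $D_0=\F_p[[t^2,t^3]]$, \quad $\overline\tau(\sum a_jt^j)=\sum a_jt^{2+\lceil j/p\rceil}$, \quad $\varepsilon=0$.
\end{itemize}
In both cases $D_0=T_0/gT_0$, where $T_0=\F_p[[x,y]]$ and $g\neq0$. The ring $T_0$ is free over $T_0^p$ on the $p$-monomials in $x,y$. So $\overline\tau$ lifts to $\tau\in\C_1(T_0)$, and in case (I) we choose the lift with $\tau(1)=1$.

For a set $X$, we define sets of formal \emph{terms} by
$$V_0(X)=X,\qquad V_{m+1}(X)=X\cup\{[\mu]\mid\mu\neq1\textnormal{ is a $p$-monomial in }V_m(X)\},$$
where $[\mu]$ is a new symbol for each $\mu$. Their union is denoted by $V(X)$. Fix a countably infinite set $X_0$, and let $k=\F_p(V(X_0))$ be the rational function field in which the terms are the variables. It is countable. Define $\theta_0\in\C_1(k)$ on the basis of $p$-monomials by $\theta_0(1)=\varepsilon$ and $\theta_0(\mu)=[\mu]$ for $\mu\neq1$. We set
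$$T=k[[x,y]],\qquad\n=(x,y)T,\qquad Q=gT,\qquad D=T/Q.$$
The map $\theta_0\otimes\tau$ of $k\otimes_{\F_p}T_0$ extends by continuity to $\theta\in\C_1(T)$, with $\theta(Q)\subseteq Q$ and $\theta(1)=\varepsilon$. We also write $\theta$ for the induced map of $D$. In case (I) we have $D=k+t\,k'[[t]]$, where $k'$ is the field $k\otimes_{\F_p}\F_{p^2}$, and $\theta(a)=\theta_0(a)$ for $a\in k$. In case (II) we have $D=k[[t^2,t^3]]$ and $\theta(at^j)=\theta_0(a)t^{2+\lceil j/p\rceil}$. In both cases $D$ is a one-dimensional domain on which $\theta\neq0$. Let $\kappa$ be its quotient field.

\begin{Lem}\label{curve}
Let $\psi\in\C_e(T)$ satisfy $\psi(Q)\subseteq Q$. Then $\psi(\n)\subseteq\n$ in case (I), and $\psi(1)\in\n$ in case (II).
\end{Lem}
\begin{proof}
We work with the maps induced by $\psi$ on $D$ and $\kappa$. In case (I), let $\zeta\in\F_{p^2}\setminus\F_p$ and $b\in t\,k'[[t]]$. Then $\zeta\psi(b)=\psi(\zeta^qb)\in D$, and $\zeta\notin D$, so $\psi(b)$ is not a unit. In case (II), $t\psi(1)=\psi(t^q)\in D$ and $t\notin D$, so $\psi(1)$ is not a unit.
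\end{proof}

Let $z$ be a family in $D$ or in $T$, indexed by a set $X$. We evaluate the terms of $V(X)$ at $z$ recursively, by the rule $[\mu](z)=\theta(\mu(z))$. We say that $z$ is \emph{free} if the family $(w(z))_{w\in V(X)}$ is $p$-independent in $\kappa$. A family is free if and only if its finite subfamilies are free. Since $\theta(Q)\subseteq Q$, \emph{every} lift to $T$ of a free family in $D$ is free.

With its adic topology, $D$ is a Polish space without isolated points. We use Mycielski's theorem (\cite[Theorem 19.1]{Ke}): if $Y$ is a nonempty Polish space without isolated points and $G_n\subseteq Y^n$ is comeagre for each $n$, then there is $C\subseteq Y$ of cardinality $2^{\aleph_0}$ such that, for each $n$, all $n$-tuples of distinct elements of $C$ lie in $G_n$.

\begin{Prop}\label{free}
There is a free subset $Z\subseteq D$ which has $2^{\aleph_0}$ elements in every nonempty open subset of $D$.
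\end{Prop}
\begin{proof}
Let $X$ be finite and $m\geq0$. We first show that
$$U=\{z\in D^X\mid (w(z))_{w\in V_m(X)}\textnormal{ is $p$-independent in }\kappa\}$$
is open and dense. Let $\mu_1,\ldots,\mu_n$ be the $p$-monomials in the finite set $V_m(X)$. By Lemma \ref{separation}, $z\in U$ if and only if one of the continuous functions
$$\Delta_c(z)=\det\bigl(\theta(c_i\mu_j(z))\bigr),\qquad c\in D^n,$$
is nonzero at $z$. So $U$ is open.

Identify $X$ with a subset of $X_0\subset k$, and let $z^0\in D^X$ be the inclusion. By the formulas for $\theta$ on $D$, for each term $w$ we have $w(z^0)=wt^{j(w)}$ for some $j(w)\geq0$, where $w$ on the right is the variable of $k$. The derivations $\partial/\partial w$ of $k$ extend to $\kappa$ by acting on the coefficients of Laurent series. Applied to these elements, they give a diagonal matrix with nonzero diagonal entries. Hence $z^0\in U$, and we fix $c$ with $\Delta_c(z^0)\neq0$. Given $z\in D^X$, put
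$$z_s=z+s^{p^{m+1}}(z^0-z),\qquad s\in D.$$
We have $\theta(\sum a_is^{pi})=\sum\theta(a_i)s^i$. By induction on $l\leq m$, the value at $z_s$ of a term of $V_l(X)$ is therefore a polynomial in $s^{p^{m+1-l}}$ with coefficients in $D$. Consequently $\Delta_c(z_s)$ is a polynomial in $s$. It does not vanish at $s=1$, so it has finitely many roots. Thus $z_s\in U$ for values of $s$ arbitrarily close to $0$, and $U$ is dense.

Let $(O_l)_{l\geq1}$ be a base of nonempty open and closed subsets of $D$, and let $Y=\prod_lO_l$. Let $G_n\subseteq Y^n$ consist of the $n$-tuples whose coordinates, taken all together, form a free family. By the first part, $G_n$ is a countable intersection of dense open sets. Take $C\subseteq Y$ as in Mycielski's theorem. The family $(y_l)_{y\in C,\,l\geq1}$ is free. In particular its members are distinct, and they form the required set $Z$.
\end{proof}

\begin{Thm}\label{excellent}
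For every prime $p$ there are excellent regular local rings $R_{\rm I}$ and $R_{\rm II}$, of characteristic $p$ and dimension two, such that:
\begin{itemize}
\item[i)] $R_{\rm I}$ is Frobenius split but not split $F$-regular;
\item[ii)] $R_{\rm II}$ is $F$-solid but not Frobenius split.
\end{itemize}
\end{Thm}
\begin{proof}
In either case, let $Z$ be as in Proposition \ref{free}. We choose a lift $\widetilde z\in T$ of each $z\in Z$, subject to the following requirements.
\begin{itemize}
\item[(a)] For each $b\in T$ and each ideal $J\not\subseteq Q$ of $T$, some $\widetilde z$ lies in $b+J$.
\item[(b)] For each $e\geq1$ and $\psi\in\C_e(T)$ with $\psi(Q)\not\subseteq Q$, there are $z_1,z_2\in Z$ with $\widetilde z_2=\psi(\widetilde z_1)+g$.
\end{itemize}
There are $2^{\aleph_0}$ requirements, because $T$ is Noetherian of that cardinality and the maps $\psi$ are continuous on the separable metric space $T$. We meet them by a transfinite induction of length $2^{\aleph_0}$, using at most two elements of $Z$ at each step. At every step, each nonempty open subset of $D$ still contains infinitely many unused elements of $Z$.

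For (a), the image of $b+J$ in $D$ is open, since $D$ is a one-dimensional local domain. We take an unused element of $Z$ in it and lift it into $b+J$. For (b), choose $h\in Q$ with $d=\psi(h)\notin Q$. Take an unused $z_1$ and any lift $b$ of it. Then take another unused element $z_2$ in the image of $\psi(b)+dT$, say the class of $\psi(b)+sd$. We put
$$\widetilde z_1=b+s^qh,\qquad\widetilde z_2=\psi(b)+sd+g=\psi(\widetilde z_1)+g.$$
The elements left at the end are lifted arbitrarily.

The family $(\widetilde z)_{z\in Z}$ is free. Let $\alpha$ be the family of the values at it of all the terms of $V(Z)$. By (F1), nonzero polynomials over $\F_p$ take values outside $Q$ at $\alpha$. So $L=\F_p(\alpha)$ is a subfield of $T_Q$, and $\kappa/L$ is separable, again by (F1). Let $R=R_\alpha=L\cap T$, and note that $R\cap Q=0$.

By (a), $R\to T/J$ is onto for every $J\not\subseteq Q$, in particular for $J=\n^2$. Let $I=(a_1,\ldots,a_m)$ be an ideal of $R$ with $a_m\neq0$. Then $T=R+a_mT$, so $IT=I+a_mT$, and Lemma \ref{basic} gives $IT\cap R=I$. By (F4), $R$ is Noetherian with completion $T$. Hence it is regular of dimension two, and universally catenary.

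To prove that $R$ is excellent, it remains to check that the fibres of $R\to T$ are geometrically regular (see \cite[\S 32]{Mat}). If $\p$ is a nonzero prime of $R$, then $R/\p=T/\p T$, so the fibre over $\p$ is the residue field of $\p$. By (a) with $b=0$, each prime of $T$ not contained in $Q$ contains a nonzero element of $R$. So the generic fibre is the DVR $T_Q$. Let $L'/L$ be a finite purely inseparable extension. Then $T_Q\otimes_LL'$ is a one-dimensional local ring, and its quotient by $g$ is $\kappa\otimes_LL'$, which is a field by separability. Thus $T_Q\otimes_LL'$ is regular, and $R$ is excellent.

The map $\theta$ sends $1$ to $\varepsilon$, and every other $p$-monomial in $\alpha$ to a member of $\alpha$. By Lemma \ref{basic}, it restricts to a nonzero element of $\C_1(R)$. So $R$ is $F$-solid, and in case (I) it is Frobenius split.

Finally, let $\psi\in\C_e(R)$ and extend it to $T$. If $\psi(Q)\not\subseteq Q$, then (b) gives $g=\widetilde z_2-\psi(\widetilde z_1)\in R\cap Q=0$, a contradiction. So Lemma \ref{curve} applies to $\psi$. In case (I) it shows that no element of the maximal ideal is sent to $1$, so $R$ is not split $F$-regular. In case (II) it shows that $\psi(1)\neq1$, so $R$ is not Frobenius split.
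\end{proof}

\begin{Rem}
Dimension two is the least possible, by the theorem of Datta and Murayama on DVRs recalled in the introduction. Obtaining excellence by making all proper quotients complete and controlling the generic formal fibre is a known method; see Charters and Loepp \cite{CL}. Proposition \ref{free} makes it compatible with a prescribed map $\theta$, because independence is settled once and for all modulo $Q$, while the lifts remain arbitrary.
\end{Rem}

\end{document}
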